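\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introA}{Theorem~\ref{thm:main}}
\newtheorem*{introB}{Theorem~\ref{thm:measures}}
\newtheorem*{introC}{Theorem~\ref{thm:optimal}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\fix}{fix}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\SVC}{\mathsf{SVC}}
\newcommand{\KWP}{\mathsf{KWP}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\power}{\mathcal P}
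\newcommand{\PP}{\mathbb P}
\newcommand{\tup}[1]{\langle#1\rangle}

\subjclass[2020]{Primary 03E55; Secondary 03E25, 03E35}
\keywords{$\omega_1$-strongly compact cardinals, small violations of choice, $\omega$-J\'onsson cardinals, weak covering}
\title{Small violations of choice from $\omega_1$-strong compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Duncan, Goldberg and Karagila proved in $\ZF$ that a supercompact cardinal yields a dichotomy: either all large regular cardinals are $\omega$-J\'onsson, or every model $L(\power^\alpha(\Ord))$ satisfies Small Violations of Choice. We derive this dichotomy from an $\omega_1$-strongly compact cardinal and sharpen both alternatives. If the first alternative is replaced by a failure of weak covering, then well-founded ultrafilters on regular cardinals suffice, with no appeal to {\L}o\'s's theorem. This is optimal: over a model of $\ZFC+\GCH$ with no $\omega_1$-strongly compact cardinal, both dichotomies fail in a symmetric extension which preserves every countably complete ultrafilter on an ordinal.
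\end{abstract}
\maketitle

\section{Introduction}
Large cardinals restrict the ways in which the Axiom of Choice can fail. Woodin \cite[Theorem~229]{Woodin} showed that if the HOD Conjecture holds, then an extendible cardinal places every set of ordinals in a small generic extension of an inner model of $\ZFC$. Closeness of this kind is expressed by Blass' principle of \emph{Small Violations of Choice} ($\SVC$) \cite{Blass}. It asserts that there is a set $S$, called a \emph{seed}, such that every set is an image of $S\times\eta$ for some ordinal $\eta$.

Duncan, Goldberg and Karagila \cite[Theorem~3.3]{DGK} recently turned Woodin's result into a dichotomy. They proved in $\ZF$ that if there is a supercompact cardinal, then either all sufficiently large regular cardinals are $\omega$-J\'onsson, or $\SVC$ holds in $L(\power^\alpha(\Ord))$ for every $\alpha$.

The prototype is Woodin's HOD Dichotomy. Goldberg \cite{Goldberg:sc} lowered its hypothesis to a strongly compact cardinal, and even to an $\omega_1$-strongly compact cardinal in the sense of Bagaria and Magidor \cite{BM}. It is natural to ask for the same improvement here. The proof in \cite{DGK} uses supercompactness to well-order the $\kappa$-complete measures on an ordinal, to obtain normal measures, and to represent sets of ordinals in ultrapowers. Our main theorem shows that much less is needed. We work in $\ZF$, and we define $\omega_1$-strong compactness by elementary embeddings, as is done for supercompactness in \cite{DGK}.

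\begin{introA}
If there is an $\omega_1$-strongly compact cardinal, then exactly one of the following holds:
\begin{enumerate}
\item All sufficiently large regular cardinals are $\omega$-J\'onsson.
\item $L(\power^\alpha(\Ord))\models\SVC$ for all ordinals $\alpha$.
\end{enumerate}
\end{introA}

By Proposition~\ref{prop:ketonen}, it is enough that every large regular cardinal is a discontinuity point of embeddings of arbitrarily large $V_\beta$. No closure of the target models is required.

The full statement also sharpens the two alternatives. Let $\kappa$ be an $\omega_1$-strongly compact strong limit cardinal. A single regular $\omega$-J\'onsson cardinal $\delta\geq\aleph^*(\power(\kappa))$ already implies (1). Under (1), no inner model of $\ZFC$ correctly computes the successor of any large strong limit cardinal of countable cofinality. Under (2), the set $\power^\alpha(\kappa)$ is a seed for $L(\power^\alpha(\Ord))$ for every $\alpha\geq2$.

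Without choice, an ultrafilter need not give rise to an elementary embedding. Ultrafilters alone still give a dichotomy.

\begin{introB}
If every sufficiently large regular cardinal carries a uniform well-founded ultrafilter, then exactly one of the following holds:
\begin{enumerate}
\item For all $\lambda$ of countable cofinality in some club class of cardinals, no inner model of $\ZFC$ computes $\lambda^+$ correctly.
\item $L(\power^\alpha(\Ord))\models\SVC$ for all ordinals $\alpha$.
\end{enumerate}
\end{introB}

Finally, we show that $\omega_1$-strong compactness is exactly where this phenomenon begins. Call a model of $\ZF+\DC$ an \emph{ultrafilter-preserving extension} of $V$ if it is an outer model with the same cofinalities, in which every countably complete ultrafilter of $V$ on an ordinal generates a countably complete ultrafilter.

\begin{introC}
Let $V\models\ZFC+\GCH$. If $V$ has an $\omega_1$-strongly compact cardinal, then \textup{(2)} holds in all of its ultrafilter-preserving extensions. Otherwise, $V$ has an ultrafilter-preserving extension in which \textup{(2)} fails and no infinite cardinal is $\omega$-J\'onsson.
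\end{introC}

Our proofs avoid the completely definable sets used in \cite{DGK}. They rest on a counting argument (Lemma~\ref{lem:count}): if an ordinal is covered, modulo a well-founded ultrafilter, by a well-ordered family of small sets, then its power set is well-orderable up to a small set. This descends from Solovay's computation of cardinal exponentiation above a strongly compact cardinal \cite{Solovay}, and from the ultrapower codings in \cite{Goldberg:uniq} and \cite[Lemma~3.12]{DGK}. Other debts are noted where they arise.

\section{Preliminaries}
Cardinals are initial ordinals. For a set $X$, $\aleph(X)$ is the least ordinal which does not inject into $X$, and $\aleph^*(X)$ is the least nonzero ordinal which is not an image of $X$. Thus $\aleph(X)\leq\aleph^*(X)$. An uncountable cardinal $\kappa$ is a \emph{strong limit} if $\aleph^*(\power(\mu))<\kappa$ for all $\mu<\kappa$. The strong limit cardinals form a club class.

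For a set $X$ of ordinals, $[X]^\alpha$ is the set of its subsets of order type $\alpha$. An \emph{$\omega$-club} in $\delta$ is an unbounded subset containing the suprema below $\delta$ of its increasing $\omega$-sequences.

We put $\power^0(\delta)=\delta$ and $\power^{\alpha+1}(\delta)=\power(\power^\alpha(\delta))$, and take unions at limit stages. These sets are transitive and increase with $\alpha$. We write $N_\alpha$ for the inner model $L(\power^\alpha(\Ord))=\bigcup_\delta L(\power^\alpha(\delta))$. In particular, $N_0=L$.

For an infinite cardinal $\kappa$ there are canonical injections $p_\beta\colon\power^\beta(\kappa)\times\power^\beta(\kappa)\to\power^\beta(\kappa)$. Use G\"odel pairing for $\beta=0$, Kuratowski pairing for limit $\beta$, and set $p_{\beta+1}(x,y)=p_\beta[(\{0\}\times x)\cup(\{1\}\times y)]$. These also code finite sequences.

\begin{definition}
We write $X\preceq S$ if there is a partial surjection from $S\times\eta$ onto $X$ for some ordinal $\eta$. The principle $\SVC(S)$ says that $X\preceq S$ for all $X$, and $\SVC$ says that $\SVC(S)$ holds for some $S$.
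\end{definition}

The relation $\preceq$ is transitive. If $X$ is nonempty, the surjection may be taken to be total. Our first lemma is the combinatorial core of Vop\v{e}nka's theorem on genericity over $\mathrm{HOD}$.

\begin{lemma}\label{lem:vopenka}
If $\power(\delta)\preceq S$ and $\theta\geq\aleph(\power(S))$, then $N_1\models\power(\delta)\preceq\power(\theta)$.
\end{lemma}
\begin{proof}
Let $F\colon S\times\eta\to\power(\delta)$ be onto, and put $Z_{\nu,\alpha}=\{s\in S\mid\alpha\in F(s,\nu)\}$ for $\nu<\eta$ and $\alpha<\delta$. These sets form a well-orderable subset of $\power(S)$. Hence there is $b\colon\eta\times\delta\to\theta$ such that $b(\nu,\alpha)=b(\nu',\alpha')$ if and only if $Z_{\nu,\alpha}=Z_{\nu',\alpha'}$.

For $s\in S$ let $g_s=\{b(\nu,\alpha)\mid s\in Z_{\nu,\alpha}\}$. Then $F(s,\nu)=\{\alpha\mid b(\nu,\alpha)\in g_s\}$. So $(g,\nu)\mapsto\{\alpha\mid b(\nu,\alpha)\in g\}$ maps $\power(\theta)\times\eta$ onto $\power(\delta)$. This map lies in $N_1$, because $b$ is coded by a set of ordinals.
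\end{proof}

Next we give a quantitative form of the propagation theorem \cite[Theorem~2.5]{DGK}, which goes back to Woodin.

\begin{lemma}\label{lem:prop}
Let $\kappa$ be an infinite cardinal such that $\power(\delta)\preceq\power(\kappa)$ for all $\delta$. Then $\power^\alpha(\delta)\preceq\power^\alpha(\kappa)$ for all $\delta$ and all $\alpha\geq1$.
\end{lemma}
\begin{proof}
Fix $\alpha$ and $\delta$. Write $S_\beta=\power^\beta(\kappa)$ and $X_\beta=\power^\beta(\delta)$, and let $\Lambda=\aleph^*(X_\alpha)$. Fix surjections
\[G\colon S_1\times\Lambda'\to\power(\Lambda),\qquad G'\colon S_1\times\Lambda''\to\power(\Lambda').\]
From these we define partial surjections $F_\beta\colon S_\beta\times\Lambda\to X_\beta$ for $1\leq\beta\leq\alpha$, by a recursion which makes no further choices.

At each stage it suffices to define a partial surjection from $S_\beta\times\eta$ for some ordinal $\eta$. Indeed, for each $x\in X_\beta$ take the least ordinal which occurs in a preimage of $x$. These ordinals form a set of order type less than $\Lambda$, and we may discard the others and collapse.

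Since $\delta<\Lambda$, we obtain $F_1$ from $G$. For limit $\beta$, use the map $(s,(\gamma,\nu))\mapsto F_\gamma(s,\nu)$ on $S_\beta\times(\beta\times\Lambda)$.

Suppose that $F_\beta$ is given, and let $Y\subseteq X_\beta$. For $s\in S_\beta$ put $Y_s=\{\nu<\Lambda\mid F_\beta(s,\nu)\in Y\}$. Let $r(s)<\Lambda'$ be least such that $Y_s=G(w,r(s))$ for some $w\in S_1$. Set
\[R=\{(s,w)\in S_\beta\times S_1\mid G(w,r(s))=Y_s\},\qquad E=\{(s,t)\mid r(s)\leq r(t)\},\]
and let $(w',\nu')$ satisfy $G'(w',\nu')=\rng r$. The prewellordering $E$ and the set $\rng r$ determine $r$. Then $r$ and $R$ determine every $Y_s$, and these determine $Y$.

As $S_1\subseteq S_\beta$, the maps $p_\beta$ and $p_{\beta+1}$ code $(R,E,w')$ by one element of $S_{\beta+1}$. The decoding just described is therefore a partial surjection from $S_{\beta+1}\times\Lambda''$ onto $X_{\beta+1}$.
\end{proof}

\begin{theorem}\label{thm:seeds}
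The following are equivalent.
\begin{enumerate}
\item[(i)] $N_1\models\SVC$.
\item[(ii)] There is an infinite cardinal $\kappa$ such that $\power(\delta)\preceq\power(\kappa)$ for all $\delta$.
\item[(iii)] $N_\alpha\models\SVC$ for all $\alpha$.
\end{enumerate}
If $\kappa$ is as in \textup{(ii)}, then $N_\alpha\models\SVC(\power^\alpha(\kappa))$ for all $\alpha\geq2$, and $N_1\models\SVC(\power(\theta))$ for $\theta=\aleph(\power^2(\kappa))$.
\end{theorem}
\begin{proof}
Trivially (iii) implies (i), and (i) implies (ii) by Lemma~\ref{lem:vopenka}. It remains to prove the last sentence.

Suppose that $\alpha\geq1$, that $\mu$ is an infinite cardinal, and that $N_\alpha$ satisfies $\power(\delta)\preceq\power(\mu)$ for all $\delta$. Every set $X\in N_\alpha$ belongs to $L(\power^\alpha(\delta))$ for some infinite cardinal $\delta$. In that model $X\preceq\power^\alpha(\delta)^{<\omega}\preceq\power^\alpha(\delta)$. Applying Lemma~\ref{lem:prop} inside $N_\alpha$, we get $N_\alpha\models\SVC(\power^\alpha(\mu))$.

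By Lemma~\ref{lem:vopenka}, the supposition holds for $\alpha=1$ and $\mu=\theta$. It also holds for $\alpha\geq2$ and $\mu=\kappa$, because a surjection $\power(\kappa)\times\eta\to\power(\delta)$ is coded by a set of sets of ordinals and so belongs to $N_2$.
\end{proof}

\begin{definition}
An infinite cardinal $\delta$ is \emph{$\omega$-J\'onsson} if for each $f\colon[\delta]^\omega\to\delta$ there is $H\in[\delta]^\delta$ on which $f$ omits a colour, meaning that $f[[H]^\omega]\neq\delta$.

\emph{Weak covering holds at} an infinite cardinal $\lambda$ if there is a sequence $\tup{e_\xi\mid\xi<\lambda^+}$ of injections $e_\xi\colon\xi\to\lambda$.
\end{definition}

Under choice there are no $\omega$-J\'onsson cardinals \cite{EH}. Weak covering at $\lambda$ says exactly that some inner model of $\ZFC$ computes $\lambda^+$ correctly. It implies that $\lambda^+$ is regular, since otherwise $\lambda^+$ would inject into $\lambda\times\lambda$.

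The next lemma is a local version of \cite[Theorem~3.5]{DGK}.

\begin{lemma}\label{lem:regular}
Let $\delta$ be an uncountable cardinal with $\power(\delta)\preceq S$, and let $\Theta=\aleph^*(S)$.
\begin{enumerate}
\item[(a)] If $\delta$ is regular and $\delta\geq\Theta$, then $\delta$ is not $\omega$-J\'onsson.
\item[(b)] If $\delta=\lambda^+$ with $\lambda\geq\Theta$, then weak covering holds at $\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F$ map $S\times\eta$ onto the set of functions from $\delta$ to $\delta$, and put $H(\nu,x)=\{F(s,\nu)(x)\mid s\in S\}$. Each $H(\nu,x)$ has order type less than $\Theta$. For every $h\colon\delta\to\delta$ there is $\nu$ such that $h(x)\in H(\nu,x)$ for all $x$. Let $M=L[T]$, where $T$ is a set of ordinals coding $H$.

(a) By Solovay's theorem in $M$, partition $\{\xi<\delta\mid\cf^M(\xi)=\omega\}$ into sets $\tup{T_\alpha\mid\alpha<\delta}$ which are stationary in $M$. Let $f(s)=\alpha$ if $\sup s\in T_\alpha$, and $f(s)=0$ if there is no such $\alpha$.

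Given $X\in[\delta]^\delta$, take $\nu$ as above for the function $h(x)=\min(X\setminus(x+1))$. The set of $\xi<\delta$ such that $H(\nu,x)\subseteq\xi$ for all $x<\xi$ is a club in $M$, so it meets each $T_\alpha$. If $\xi$ lies in the intersection, then $\cf(\xi)=\omega$ and $X\cap\xi$ is cofinal in $\xi$. So some $s\in[X]^\omega$ has supremum $\xi$, and $f(s)=\alpha$.

(b) Let $\gamma=(\lambda^+)^M\leq\delta$, and let $h\colon\gamma'\to\gamma$ with $\gamma'<\gamma$. For some $\nu$, the range of $h$ is contained in $\gamma\cap\bigcup_{x<\gamma'}H(\nu,x)$. This set belongs to $M$ and has size at most $\lambda$ there, so it is bounded in $\gamma$. Thus $\gamma$ is regular in $V$, and $\gamma=\lambda^+$.
\end{proof}

\section{Dichotomy theorems without supercompactness}
\subsection{Counting subsets with an ultrafilter}
An ultrafilter $U$ on an infinite cardinal $\delta$ is \emph{uniform} if all its members have size $\delta$. It is \emph{well-founded} if the ultrapower $\delta^\delta/U$ is well-ordered. A well-founded ultrafilter is countably complete, and under $\DC$ the converse holds.

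\begin{definition}
Let $\kappa$ be an infinite cardinal. A \emph{$\kappa$-cover} of an ordinal $\lambda$ consists of a well-founded ultrafilter $U$ on a cardinal $\delta\geq\kappa$, and a sequence $\tup{\sigma_\xi\mid\xi<\delta}$ of subsets of $\lambda$, such that:
\begin{enumerate}
\item $\aleph(\power(\sigma_\xi))\leq\kappa$ for all $\xi$;
\item each $\alpha<\lambda$ belongs to $\sigma_\xi$ for $U$-almost all $\xi$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:count}
If $\lambda$ has a $\kappa$-cover, then $\power(\lambda)\preceq\power(\kappa)$.
\end{lemma}
\begin{proof}
Let $o_\xi=\otp(\sigma_\xi)$, so that $o_\xi<\kappa$. Given $A\subseteq\lambda$, put
\[a_\xi=\{\otp(\sigma_\xi\cap\alpha)\mid\alpha\in A\cap\sigma_\xi\}\subseteq o_\xi.\]
For each $\nu<\kappa$, list the sets $a_\xi$ with $o_\xi=\nu$, without repetitions and in order of first appearance. By (1), each list has length less than $\kappa$. Let $h(\xi)<\kappa$ be the position of $a_\xi$ in its list, and let
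\[w=\{(o_\xi,h(\xi),\zeta)\mid\xi<\delta,\ \zeta\in a_\xi\}\subseteq\kappa^3.\]
The pair $(o_\xi,h(\xi))$ determines $a_\xi$, so $(o_\xi,h(\xi),\zeta)\in w$ if and only if $\zeta\in a_\xi$. By (2), for every $\alpha<\lambda$,
\[\alpha\in A\iff\{\xi\mid\alpha\in\sigma_\xi\text{ and }(o_\xi,h(\xi),\otp(\sigma_\xi\cap\alpha))\in w\}\in U.\]
The right-hand side depends on $A$ only through $w$ and the class $[h]_U$. It therefore defines a surjection from $\power(\kappa^3)\times(\kappa^\delta/U)$ onto $\power(\lambda)$. Since $\kappa^\delta/U$ is well-ordered, we are done.
\end{proof}

We have two ways of producing covers. The first is an Ulam matrix argument.

\begin{lemma}\label{lem:ulam}
Suppose that weak covering holds at an uncountable cardinal $\lambda$ of cofinality $\omega$, and let $U$ be a uniform countably complete ultrafilter on $\delta=\lambda^+$. Then there are an infinite $\mu<\lambda$ and sets $\sigma_\xi\subseteq\delta$, each injecting into $\mu$, such that every $\alpha<\delta$ lies in $\sigma_\xi$ for $U$-almost all $\xi$.

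If moreover $\lambda$ is a strong limit and $U$ is well-founded, then $\power(\delta)\preceq\power(\kappa)$ for some $\kappa<\lambda$.
\end{lemma}
\begin{proof}
Let $\tup{e_\xi\mid\xi<\delta}$ witness weak covering, and let $\tup{\mu_n\mid n<\omega}$ be a cofinal sequence of infinite ordinals in $\lambda$. Put
\[D_n=\bigl\{\alpha<\delta\bigm|\{\xi>\alpha\mid e_\xi(\alpha)<\mu_n\}\in U\bigr\}.\]
As $U$ is uniform and countably complete, $\delta=\bigcup_nD_n$. Since $\delta$ is regular, some $D_n$ has order type $\delta$. Let $\mu=\mu_n$, and let $\sigma_\xi$ be the image of $D_n\cap e_\xi^{-1}[\mu]$ under the collapse of $D_n$ onto $\delta$.

Under the additional assumptions this is a $\kappa$-cover of $\delta$ for $\kappa=\aleph^*(\power(\mu))<\lambda$, and Lemma~\ref{lem:count} applies.
\end{proof}

\subsection{A dichotomy theorem for an \texorpdfstring{$\omega_1$}{omega-1}-strongly compact cardinal}
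\begin{definition}\label{def:sc}
An uncountable cardinal $\kappa$ is \emph{$\omega_1$-strongly compact} if for every regular $\delta\geq\kappa$ there are a transitive set $N$ and an elementary embedding $j\colon V_{\delta+\omega}\to N$ such that $\cf^N(\sup j[\delta])<j(\kappa)$.
\end{definition}

The cofinality condition holds whenever $j[\delta]$ is contained in a set of ordinals in $N$ of order type less than $j(\kappa)$, which is the usual covering property of strongly compact embeddings. In particular, a cardinal which is supercompact in the sense of \cite{DGK} is $\omega_1$-strongly compact. Every cardinal above an $\omega_1$-strongly compact cardinal is again $\omega_1$-strongly compact. So if there is one, then there is one which is a strong limit.

Let $j$ be as in the definition, and let $\rho=\sup j[\delta]$. Then $\rho<j(\delta)$, as $j(\delta)$ is regular in $N$. The \emph{derived ultrafilter} $U=\{X\subseteq\delta\mid\rho\in j(X)\}$ is uniform. It is well-founded, since $[h]_U\mapsto j(h)(\rho)$ is order-preserving.

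Ketonen's argument \cite{Ketonen} shows that discontinuity alone is enough, and it needs no choice when phrased in terms of embeddings.

\begin{proposition}\label{prop:ketonen}
Let $\kappa$ be an uncountable cardinal. Suppose that for every regular $\delta\geq\kappa$ and every limit $\beta>\delta$ there is an elementary $j\colon V_\beta\to N$, with $N$ transitive, such that $\sup j[\delta]<j(\delta)$. Then $\kappa$ is $\omega_1$-strongly compact.
\end{proposition}
\begin{proof}
Call a regular $\delta\geq\kappa$ \emph{good} if for every limit $\beta>\delta$ there is an elementary $j\colon V_\beta\to N$, with $N$ transitive, such that $\cf^N(\sup j[\delta])<j(\kappa)$. Suppose that $\delta$ is the least regular cardinal $\geq\kappa$ which is not good, and let $\beta$ witness this. By reflection, choose a limit $\gamma>\beta$ such that $V_\gamma$ satisfies that all regular cardinals in $[\kappa,\delta)$ are good.

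Take $j\colon V_\gamma\to N$ with $\rho=\sup j[\delta]<j(\delta)$, and let $\theta=\cf^N(\rho)$. The restriction of $j$ to $V_\beta$ is an elementary embedding into $j(V_\beta)$, so $\theta\geq j(\kappa)$ by the choice of $\beta$. Also $\theta<j(\delta)$, so $\theta$ is good in $N$. Thus $N$ contains an elementary $i\colon j(V_\beta)\to N'$ such that $N'$ is transitive and $\cf^{N'}(\sup i[\theta])<i(j(\kappa))$.

Let $c\in j(V_\beta)$ be an increasing cofinal map from $\theta$ to $\rho$. Then $i(c)$ maps $\sup i[\theta]$ increasingly and cofinally into $\sup i[\rho]=\sup(i\circ j)[\delta]$. So the latter ordinal has cofinality less than $i(j(\kappa))$ in $N'$. The embedding $i\circ j\colon V_\beta\to N'$ now contradicts the choice of $\beta$.
\end{proof}

In $\ZFC$, therefore, Definition~\ref{def:sc} holds if and only if every regular $\delta\geq\kappa$ carries a uniform countably complete ultrafilter. Usuba \cite{Usuba} proved this to be equivalent to the definition of Bagaria and Magidor.

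The second way of producing covers is a choiceless form of an argument of Solovay \cite{Solovay}, as adapted to strongly compact cardinals by Goldberg \cite[\S3.2]{Goldberg:sc}.

\begin{lemma}\label{lem:jonsson}
Let $\kappa$ be an $\omega_1$-strongly compact strong limit cardinal, let $\delta\geq\kappa$ be regular, and let $\lambda\leq\delta$. Suppose that $f\colon[\delta]^\omega\to\lambda$ satisfies $f[[T]^\omega]=\lambda$ for every $\omega$-club $T\subseteq\delta$. Then $\lambda$ has a $\kappa$-cover.
\end{lemma}
\begin{proof}
Let $j\colon V_{\delta+\omega}\to N$ be as in Definition~\ref{def:sc}, let $\rho=\sup j[\delta]$, and let $U$ be the derived ultrafilter. For a limit ordinal $\xi<\delta$ with $\cf(\xi)<\kappa$, put
\[\sigma_\xi=\bigcap\{f[[C]^\omega]\mid C\text{ is closed and unbounded in }\xi\}.\]
For all other $\xi$ put $\sigma_\xi=\varnothing$. In the first case one of the sets $C$ has order type $\cf(\xi)$, so $\sigma_\xi$ is contained in an image of $\power(\cf(\xi))$. As $\kappa$ is a strong limit, it follows that $\otp(\sigma_\xi)<\kappa$, and then that $\aleph(\power(\sigma_\xi))<\kappa$.

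Fix $\alpha<\lambda$. We must show that $j(\alpha)\in j(\vec\sigma)_\rho$. Since $\cf^N(\rho)<j(\kappa)$, this means that $j(\alpha)\in j(f)[[C]^\omega]$ holds in $N$ for every closed unbounded $C\subseteq\rho$ in $N$. Fix such a $C$, and let $T=\{\beta<\delta\mid j(\beta)\in C\}$.

Since $j(s)=j[s]$ for all $s\in[\delta]^\omega$, the embedding $j$ is continuous at ordinals of cofinality $\omega$. So $T$ is closed under suprema of increasing $\omega$-sequences. Given $\beta_0<\delta$, let $\beta_{n+1}$ be least such that $C$ meets the interval $(j(\beta_n),j(\beta_{n+1}))$, and let $\beta=\sup_n\beta_n<\delta$. Then $j(\beta)<\rho$ is a limit point of $C$, so $\beta\in T$. Hence $T$ is an $\omega$-club.

There is therefore $s\in[T]^\omega$ with $f(s)=\alpha$. Now $j(s)\in N$ is a subset of $C$ of order type $\omega$, and $j(f)(j(s))=j(\alpha)$.
\end{proof}

\begin{theorem}\label{thm:main}
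If there is an $\omega_1$-strongly compact cardinal, then exactly one of the following holds:
\begin{enumerate}
\item All sufficiently large regular cardinals are $\omega$-J\'onsson.
\item $L(\power^\alpha(\Ord))\models\SVC$ for all ordinals $\alpha$.
\end{enumerate}
Moreover, let $\kappa$ be any $\omega_1$-strongly compact strong limit cardinal.
\begin{enumerate}
\item[(a)] If some regular $\delta\geq\aleph^*(\power(\kappa))$ is $\omega$-J\'onsson, then so is every larger regular cardinal.
\item[(b)] Under \textup{(1)}, there is $\lambda$ such that for all regular $\delta\geq\lambda$, every $f\colon[\delta]^\omega\to\lambda$ omits a colour on an $\omega$-club. Furthermore, weak covering fails at every strong limit cardinal $\nu\geq\lambda$ of cofinality $\omega$.
\item[(c)] Under \textup{(2)}, $\power^\alpha(\delta)\preceq\power^\alpha(\kappa)$ for all $\delta$ and all $\alpha\geq1$. For $\alpha\geq2$, $L(\power^\alpha(\Ord))\models\SVC(\power^\alpha(\kappa))$.
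\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that (2) holds. By Theorem~\ref{thm:seeds} and Lemma~\ref{lem:regular}, all sufficiently large successor cardinals are regular and not $\omega$-J\'onsson. So (1) and (2) cannot both hold. Now fix $\kappa$ as in the statement.

If $\power(\delta)\preceq\power(\kappa)$ for all $\delta$, then (2) and the conclusions of (c) hold, by Lemma~\ref{lem:prop} and Theorem~\ref{thm:seeds}.

Otherwise, let $\lambda$ be least such that $\power(\lambda)\not\preceq\power(\kappa)$. Then $\lambda>\kappa$, and $\lambda$ has no $\kappa$-cover by Lemma~\ref{lem:count}. Let $\delta\geq\lambda$ be regular. By Lemma~\ref{lem:jonsson}, every $f\colon[\delta]^\omega\to\lambda$ omits a colour on an $\omega$-club. Given $f\colon[\delta]^\omega\to\delta$, replace its values $\geq\lambda$ by $0$. Any colour below $\lambda$ omitted by the new function is also omitted by $f$. Thus $\delta$ is $\omega$-J\'onsson, and (1) holds. This proves the dichotomy, (c), and the first part of (b).

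Let $\nu\geq\lambda$ be a strong limit of cofinality $\omega$, and suppose that weak covering holds at $\nu$. Then $\nu^+$ is regular, so it carries a uniform well-founded ultrafilter. By Lemma~\ref{lem:ulam}, $\power(\nu^+)\preceq\power(\kappa')$ for some $\kappa'<\nu$. As $\aleph^*(\power(\kappa'))<\nu$, Lemma~\ref{lem:regular}(a) shows that $\nu^+$ is not $\omega$-J\'onsson. This contradiction completes (b).

Finally, if $\delta$ is as in (a), then $\power(\delta)\not\preceq\power(\kappa)$ by Lemma~\ref{lem:regular}(a). So $\lambda$ exists and $\lambda\leq\delta$, which proves (a).
\end{proof}

For a supercompact cardinal, the first part of (b) is announced at the end of \cite{DGK}. Recall from \cite{KS} that $\KWP^*_\alpha$ says that every set is an image of $\power^\alpha(\delta)$ for some $\delta$.

\begin{corollary}
Let $\kappa$ be an $\omega_1$-strongly compact strong limit cardinal, and suppose that a proper class of regular cardinals are not $\omega$-J\'onsson. For $\alpha\geq1$, $\KWP^*_\alpha$ implies $\SVC(\power^\alpha(\kappa))$. If $\power(\kappa)$ is well-orderable, then the Axiom of Choice holds.
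\end{corollary}
\begin{proof}
Both claims follow from (c). For the second, use H.~Rubin's theorem that choice holds if the power set of every ordinal is well-orderable \cite[Theorem~9.1]{Jech:AC}.
\end{proof}

\subsection{Ultrafilters without {\L}o\'s's theorem}
Once a cover is available, elementary embeddings play no further role. Since Lemma~\ref{lem:ulam} does not use them either, we obtain a dichotomy from ultrafilters alone.

\begin{theorem}\label{thm:measures}
If every sufficiently large regular cardinal carries a uniform well-founded ultrafilter, then exactly one of the following holds:
\begin{enumerate}
\item Weak covering fails at all $\lambda$ of countable cofinality in some club class of cardinals.
\item $L(\power^\alpha(\Ord))\models\SVC$ for all ordinals $\alpha$.
\end{enumerate}
\end{theorem}
\begin{proof}
If (2) holds, then weak covering holds at all large cardinals by Theorem~\ref{thm:seeds} and Lemma~\ref{lem:regular}(b). So (1) fails.

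Suppose that (2) fails, and that every regular cardinal above $\kappa_0$ carries a uniform well-founded ultrafilter. By Theorem~\ref{thm:seeds}, for each $\kappa$ there is $\delta$ with $\power(\delta)\not\preceq\power(\kappa)$. Let $C$ be the club class of strong limit cardinals $\lambda>\kappa_0$ such that for each $\kappa<\lambda$ there is such a $\delta$ below $\lambda$.

Let $\lambda\in C$ have cofinality $\omega$, and suppose that weak covering holds at $\lambda$. Then $\lambda^+$ is regular, so Lemma~\ref{lem:ulam} gives $\kappa<\lambda$ with $\power(\lambda^+)\preceq\power(\kappa)$. Hence $\power(\delta)\preceq\power(\kappa)$ for all $\delta<\lambda$, contrary to $\lambda\in C$.
\end{proof}

Under $\DC$, the choice between the alternatives is already made by countable sets of ordinals. The derivation of weak covering below combines an idea of Galvin and Prikry \cite{GP} with the theme of Shelah's work \cite{Shelah}, where regular successor cardinals are obtained from well-orderings of the sets $[\delta]^{\omega}$.

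\begin{corollary}
Assume $\DC$, and that every sufficiently large regular cardinal carries a uniform countably complete ultrafilter. Then $L(\power^\alpha(\Ord))\models\SVC$ for all $\alpha$ if and only if there is a set $S$ such that $[\delta]^\omega\preceq S$ for all $\delta$.
\end{corollary}
\begin{proof}
The forward direction is clear. Conversely, let $\theta=\aleph^*(S\times\omega)$. By Theorem~\ref{thm:measures}, it suffices to prove weak covering at every singular strong limit $\lambda>\theta$.

Let $F\colon S\times\eta\to[\lambda^+]^\omega$ be onto, and put $R_\nu=\bigcup_{x\in S}F(x,\nu)$. Then $\otp(R_\nu)<\theta$, and every $s\in[\lambda^+]^\omega$ is contained in some $R_\nu$. Let $g(s)=R_\nu$ for the least $\nu$ such that $s\setminus R_\nu$ is finite. Finite changes to $s$ do not affect $g(s)$.

For each limit $\xi<\lambda^+$ we define a cofinal $D_\xi\subseteq\xi$ of order type less than $\lambda$. If $\cf(\xi)=\omega$, let $D_\xi=R_\nu\cap\xi$ for the least $\nu$ making this set cofinal. Otherwise let
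\[D_\xi=\{\alpha<\xi\mid\text{for every club }C\subseteq\xi\text{ there is }s\in[C]^\omega\text{ with }\alpha\in g(s)\}.\]
This is contained in an image of $\power(\cf(\xi))\times\theta$, so its order type is less than $\lambda$.

Suppose that it is bounded in $\xi$. By $\DC$ there are ordinals $\alpha_0<\alpha_1<\cdots$ in $\xi$, above $D_\xi$, and clubs $C_0\supseteq C_1\supseteq\cdots$ in $\xi$, such that $\alpha_{n+1}\in C_n$ and $\alpha_n\notin g(t)$ for all $t\in[C_n]^\omega$. Let $s=\{\alpha_n\mid n<\omega\}$. For each $m$, the set $t=\{\alpha_n\mid n>m\}$ lies in $[C_m]^\omega$, so $\alpha_m\notin g(t)=g(s)$. This is impossible, as $s\setminus g(s)$ is finite.

In the model of $\ZFC$ constructed from $\tup{D_\xi}_\xi$, no ordinal strictly between $\lambda$ and $\lambda^+$ is regular. So this model computes $\lambda^+$ correctly.
\end{proof}

\section{The necessity of \texorpdfstring{$\omega_1$}{omega-1}-strong compactness}
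In this section the ground model $V$ satisfies $\ZFC+\GCH$, and the reader may take it to be countable and transitive. We use standard facts about Easton forcing and symmetric extensions, for which see \cite[Chapter~15]{Jech:ST}. Ultrafilter-preserving extensions were defined in the introduction.

\begin{theorem}\label{thm:optimal}
Let $V\models\ZFC+\GCH$.
\begin{enumerate}
\item If $V$ has an $\omega_1$-strongly compact cardinal, then in every ultrafilter-preserving extension of $V$, $L(\power^\alpha(\Ord))\models\SVC$ for all $\alpha$.
\item Otherwise, $V$ has an ultrafilter-preserving extension in which $L(\power(\Ord))$ does not satisfy $\SVC$ and no infinite cardinal is $\omega$-J\'onsson.
\end{enumerate}
\end{theorem}

Weak covering holds everywhere in an ultrafilter-preserving extension, as witnessed by $V$. So the first part is immediate from Theorem~\ref{thm:measures}, and in the model of the second part both of our dichotomies fail. For the rest of the section, assume that $V$ has no $\omega_1$-strongly compact cardinal.

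\subsection{Forcing in the gaps}
By Proposition~\ref{prop:ketonen}, a proper class of regular cardinals carry no uniform countably complete ultrafilter. Let $C$ be the club class of limits of such cardinals.

\begin{lemma}\label{lem:gap}
If $\lambda\in C$ has cofinality $\omega$, then every countably complete ultrafilter on a set of size at most $\lambda^{++}$ has a member of size less than $\lambda$.
\end{lemma}
\begin{proof}
By restricting to a member of least size, it suffices to show that none of $\lambda$, $\lambda^+$ and $\lambda^{++}$ carries a uniform countably complete ultrafilter. This is clear for $\lambda$.

Suppose that $U$ is such an ultrafilter on $\lambda^+$, and take $\mu$ and $\vec\sigma$ from Lemma~\ref{lem:ulam}. For each regular $\gamma\in(\mu,\lambda)$, the map $\xi\mapsto\sup(\sigma_\xi\cap\gamma)$ projects $U$ to a uniform countably complete ultrafilter on $\gamma$. This contradicts $\lambda\in C$.

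The case of $\lambda^{++}$ follows from the theorem of Kunen and Prikry \cite{KP} that for regular $\nu$, every uniform ultrafilter on $\nu^+$ projects to a uniform ultrafilter on $\nu$.
\end{proof}

Fix an increasing continuous sequence $\tup{\lambda_i\mid i\in\Ord}$ in $C$ such that each $\lambda_{i+1}$ has cofinality $\omega$. Let
\[A=\{\lambda_{i+1}^+\mid i\in\Ord\},\qquad I=\{(\alpha,\zeta)\mid\alpha\in A,\ \zeta<\alpha\}.\]
Let $\PP$ be the Easton product of the forcings $\Add(\alpha,\alpha)$ for $\alpha\in A$. It adds a Cohen subset $c_{\alpha,\zeta}$ of $\alpha$ for each $(\alpha,\zeta)\in I$. For $E\subseteq I$, let $\PP_E$ consist of the conditions which mention only coordinates in $E$. If $E$ is countable, then $\PP_E$ is a full support product.

\begin{lemma}\label{lem:dense}
Let $E\subseteq I$ be countable, let $U$ be a countably complete ultrafilter on an ordinal $\delta$, and let $\tup{D_\xi\mid\xi<\delta}$ be dense open subsets of $\PP_E$. Then densely many conditions belong to $D_\xi$ for $U$-almost all $\xi$.
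\end{lemma}
\begin{proof}
We use induction on $\lambda(E)=\sup\{\lambda_{i+1}\mid\exists\zeta\,(\lambda_{i+1}^+,\zeta)\in E\}$. The case $E=\varnothing$ is trivial. Otherwise $\lambda=\lambda(E)$ belongs to $C$ and has cofinality $\omega$.

By $\GCH$, $|\PP_E|\leq\lambda^+$, so $\PP_E$ has at most $\lambda^{++}$ subsets. Apply Lemma~\ref{lem:gap} to the image of $U$ under $\xi\mapsto D_\xi$. We obtain $Y\in U$ such that $\{D_\xi\mid\xi\in Y\}$ has size $\mu<\lambda$.

Choose $i$ with $\lambda_i<\lambda$ and $\mu<\lambda_{i+1}$. Let $E_0=\{(\alpha,\zeta)\in E\mid\alpha\leq\lambda_i^+\}$ and $E_1=E\setminus E_0$. Then $\PP_E\cong\PP_{E_0}\times\PP_{E_1}$, where $|\PP_{E_0}|<\lambda_{i+1}$ and $\PP_{E_1}$ is closed under descending sequences of length at most $\lambda_{i+1}$. Also $\lambda(E_0)<\lambda$.

For a dense open $D\subseteq\PP_E$ and $q\in\PP_{E_1}$, put $D^q=\{p\in\PP_{E_0}\mid(p,q)\in D\}$. The set of $q$ for which $D^q$ is dense is a dense open subset of $\PP_{E_1}$. To see this, build a descending sequence in $\PP_{E_1}$ which attends to each element of $\PP_{E_0}$ in turn.

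Given $(p_0,q_0)$, we can therefore use closure to find $q\leq q_0$ such that $D_\xi^q$ is dense open for every $\xi\in Y$. By the induction hypothesis, some $p\leq p_0$ belongs to $D_\xi^q$ for $U$-almost all $\xi$. The condition $(p,q)$ is as required.
\end{proof}

\subsection{The symmetric extension}
Let $G\subseteq\PP$ be $V$-generic, and write $G_E=G\cap\PP_E$. By Easton's theorem, $V[G]$ has the same cofinalities as $V$ and satisfies $\ZFC$, also with predicates for $V$ and $G$. Since $\PP$ is $\sigma$-closed, it adds no $\omega$-sequences of elements of $V$.

For an ordinal $\gamma$, let $I_\gamma=\{(\alpha,\zeta)\in I\mid\alpha<\gamma\}$. The permutations of $I_\gamma$ which preserve first entries act on $\PP_{I_\gamma}$. Let $W^\gamma$ be the symmetric extension given by this group and by the filter generated by the pointwise stabilisers $\fix(E)$ of countable sets $E\subseteq I_\gamma$. We say that $E$ \emph{supports} a name if $\fix(E)$ fixes that name. The models $W^\gamma$ increase with $\gamma$, and we let $W=\bigcup_\gamma W^\gamma$.

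\begin{lemma}\label{lem:model}
$W\models\ZF+\DC$, and every set of ordinals in $W$ belongs to $V[G_E]$ for some countable $E\subseteq I$.
\end{lemma}
\begin{proof}
By Replacement in $V[G]$, for every $\beta$ there is $\gamma$ with $W\cap V[G]_\beta=W^\gamma\cap V[G]_\beta$, and this set belongs to $W^\gamma$. So $W$ is transitive, almost universal, and closed under the G\"odel operations. Hence $W\models\ZF$ by \cite[Theorem~13.9]{Jech:ST}.

Given an $\omega$-sequence in $V[G]$ of elements of $W$, choose hereditarily symmetric names for its terms. The sequence of names lies in $V$, and the union of their supports is countable. Thus $W$ is closed under $\omega$-sequences in $V[G]$, and $\DC$ follows.

Let $\dot x$ be a name for a set of ordinals, supported by $E$, and suppose that $p\Vdash\check\nu\in\dot x$. For each $\alpha$, a condition mentions fewer than $\alpha$ coordinates $(\alpha,\zeta)$. So for any $q\leq p\restriction E$ there is $\pi\in\fix(E)$ such that $\pi p$ is compatible with $q$, and $\pi p\Vdash\check\nu\in\dot x$. It follows that $p\restriction E\Vdash\check\nu\in\dot x$, and so $\dot x^G\in V[G_E]$.
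\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}\textup{(2)}]
We first check that $W$ is ultrafilter-preserving. It has the same cofinalities as $V$, since $V\subseteq W\subseteq V[G]$. Let $U\in V$ be a countably complete ultrafilter on $\delta$, and let $X\subseteq\delta$ belong to $W$. By Lemma~\ref{lem:model}, $X$ has a $\PP_E$-name $\dot X$ with $E$ countable. By Lemma~\ref{lem:dense}, some $p\in G_E$ decides $\check\xi\in\dot X$ for $U$-almost all $\xi$. Hence either $X$ or its complement contains a member of $U$, and $U$ generates an ultrafilter in $W$. This ultrafilter is countably complete, because $W$ satisfies $\DC$ and has no new $\omega$-sequences from $U$.

Next, suppose that $L(\power(\Ord))^W\models\SVC$. By Theorem~\ref{thm:seeds} there is a regular $\theta$ such that $W\models\power(\delta)\preceq\power(\theta)$ for all $\delta$. Take $\alpha\in A$ above $\theta$, and let $F\in W$ map $\power(\theta)^W\times\eta$ onto $\power(\alpha)^W$. Let $E$ support a name $\dot F$ for $F$. Pick $\zeta<\alpha$ with $(\alpha,\zeta)\notin E$, and pick $x$ and $\nu$ with $F(x,\nu)=c_{\alpha,\zeta}$.

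By Lemma~\ref{lem:model}, $x\in V[G_{E'}]$ for some countable $E'$. The part of $\PP_{E'}$ with first entries at most $\theta$ has size at most $\theta$, and the remaining part is $\theta^+$-closed. By Easton's lemma, $x$ has a name $\dot x$ which mentions only the former part.

Let $p$ force that $\dot F$ is a function and that $\dot F(\dot x,\check\nu)=\dot c_{\alpha,\zeta}$. Choose $\zeta'\neq\zeta$ such that $(\alpha,\zeta')$ is neither in $E$ nor mentioned by $p$, and let $\pi$ transpose $(\alpha,\zeta)$ and $(\alpha,\zeta')$. Then $\pi$ fixes $\dot F$ and $\dot x$, and $\pi p$ is compatible with $p$. A common extension forces $\dot c_{\alpha,\zeta}=\dot c_{\alpha,\zeta'}$, which is absurd.

Finally, let $\delta$ be an infinite cardinal. In $W$ the set $[\delta]^\omega$ is well-orderable and $\DC$ holds, so we can follow the proof of Galvin and Prikry \cite{GP} there. Choose a representative $r(s)$ for the class of each $s\in[\delta]^\omega$ modulo finite changes. Let $g(s)=\max(r(s)\setminus s)$, or $0$ if that set is empty.

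We claim that some $B\in[\delta]^\delta$ satisfies $B\subseteq g[[H]^\omega]$ for all $H\in[B]^\delta$. Otherwise $\DC$ gives sets $B_0\supseteq B_1\supseteq\cdots$ in $[\delta]^\delta$ and ordinals $\alpha_n\in B_n\setminus g[[B_{n+1}]^\omega]$ with $\alpha_n<\min B_{n+1}$. For large $m$, the sets $s=\{\alpha_n\mid n<\omega\}$ and $r(s)$ agree from $\alpha_m$ onwards. Then $g(\{\alpha_n\mid n>m\})=\alpha_m$, contrary to the choice of $B_{m+1}$. Transferring $g$ along the order isomorphism of $B$ with $\delta$ shows that $\delta$ is not $\omega$-J\'onsson.
\end{proof}

\section{Conclusions}
Theorem~\ref{thm:optimal} identifies the ultrafilters which the ground model must supply. It makes no claim that the ultrapower maps remain elementary in $W$. In the proof of Theorem~\ref{thm:main}, elementarity is essential only in Lemma~\ref{lem:jonsson}, where it lets us choose clubs almost everywhere. We have not been able to decide whether this use can be avoided.

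\begin{question}
Assume that every sufficiently large regular cardinal carries a uniform well-founded ultrafilter, and that a proper class of regular cardinals are not $\omega$-J\'onsson. Must $L(\power(\Ord))$ satisfy $\SVC$?
\end{question}

The seeds in Theorem~\ref{thm:main}(c) leave out one case. For $\alpha=1$ we have $\power(\delta)\preceq\power(\kappa)$ in $V$, but the surjections are defined from ultrafilters which might not belong to $L(\power(\Ord))$. Inside that model, Theorem~\ref{thm:seeds} gives only the seed $\power(\theta)$, where $\theta=\aleph(\power^2(\kappa))$.

\begin{question}
Let $\kappa$ be an $\omega_1$-strongly compact strong limit cardinal, and suppose that $L(\power(\Ord))\models\SVC$. Is $\power(\kappa)$ a seed for $L(\power(\Ord))$?
\end{question}

The present paper does not address whether the second alternative can be strengthened to $\SVC$ in $V$ itself, which is the subject of Woodin's Axiom of Choice Conjecture.

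\end{document}
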